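\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spr}{spr}

\begin{document}
\title[Solutions of positive linear catalytic systems]{A Characterization of the Solutions of\\ Positive Systems of Linear Catalytic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banderier and Drmota showed that the solutions of a positive linear system in one catalytic variable correspond to a context-free grammar, and that they have a square-root singularity if the system is strongly connected. We determine exactly which power series are solutions.

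In the strongly connected case, the local representation $g(x)-h(x)\sqrt{1-x/\rho}$ extends to the whole interval $(0,\rho]$, and $h$ is positive there. Conversely, every algebraic series with nonnegative coefficients, a unique dominant singularity and this property is a solution. We also give a necessary and sufficient condition without any connectivity assumption. In particular, the possible singular exponents are precisely $\frac12,-\frac12,-1,-\frac32,\dots$
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A recursive decomposition of paths, maps or permutations often closes up only after an auxiliary parameter has been recorded. The variable $u$ that marks this parameter is called \emph{catalytic}. The resulting equations have algebraic solutions~\cite{BMJ}. If their coefficients are nonnegative then, under natural assumptions, the dominant singularity is of square-root type for linear equations and systems~\cite{DNY,DH,BD}, and of type $3/2$ for a non-linear equation~\cite{DNY,DH,CC}.

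These results give necessary conditions for a series to be a solution. For positive linear systems \emph{without} a catalytic variable, a complete answer is known. By theorems of Berstel and Soittola (see~\cite{So} and~\cite[Chapter~8]{BR}), the solutions are, up to periodicity, the rational series with nonnegative coefficients and a unique dominant pole. The purpose of this paper is to give an equally complete answer in the presence of one catalytic variable.

\subsection{An example}

The equation
\[
F(x,u)=1+x(1+u)F(x,u)+x(1+u)\frac{F(x,u)-F(x,0)}{u}
\]
leads to the Catalan series $F(x,0)=C(x)=(1-\sqrt{1-4x})/(2x)$. Let $p$ be a real polynomial with $p(1/4)>0$. The coefficients of $p(x)C(x)$ are asymptotic to $c\,4^nn^{-3/2}$ with $c>0$. After deleting the finitely many negative terms, we obtain an algebraic series with nonnegative coefficients and a square-root singularity. Does it come from a positive linear catalytic system?

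Our results show that it does if and only if $p$ is positive on $(0,1/4]$. Thus the answer is yes for $p=1-3x$ and no for $p=8x-1$. The difference cannot be seen in the type of the singularity. It appears when one goes once around the singularity and follows the second branch back to the origin.

\subsection{Catalytic series}

For $G(x,u)=\sum_kG_k(x)u^k$ put $\Delta^\ell G=\sum_kG_{k+\ell}(x)u^k$. As in~\cite{BD}, we consider systems
\begin{equation}\label{eqsystem}
F_i(x,u)=P_i(x,u)+x\sum_{j=1}^d\sum_{\ell=0}^LQ_{i,j,\ell}(x,u)\,\Delta^\ell F_j(x,u)\qquad(1\le i\le d),
\end{equation}
where $P_i$ and $Q_{i,j,\ell}$ are polynomials with nonnegative real coefficients.

\begin{definition}
A power series $f(x)$ is \emph{catalytic} if $f=[u^k]F_i(x,u)$ for some system~\eqref{eqsystem} and some $i,k$. It is \emph{connected catalytic} if the system can be chosen so that the infinite linear system for all the series $[u^k]F_i$ has a strongly connected dependency graph.
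\end{definition}

Banderier and Drmota~\cite[Theorem~1]{BD} proved that every catalytic series satisfies a positive polynomial system. By~\cite{BD15}, its singular exponent is therefore of the form $2^{-k}$ or $-m2^{-k}$. They also proved~\cite[Theorem~2]{BD} that connected catalytic series have a dominant square-root singularity. For one equation of order at most $2$, this had been shown in~\cite{DNY,DH}; for homogeneous lattice paths it goes back to Banderier and Flajolet~\cite{BF}.

\section{Results}

Let $\rho>0$ and $t=\sqrt{1-x/\rho}$. We denote by $\cM_\rho$ the set of functions on $(0,\rho)$ of the form
\[
f(x)=g(x)-h(x)\,t,
\]
where $g$ and $h$ are real and meromorphic at \emph{every} point of $(0,\rho]$. The functions $g$ and $h$ are determined by $f$. We write $h=h[f]$ and $\tilde f=g+ht$. Then $\cM_\rho$ is a field, and $f\mapsto\tilde f$ is an automorphism of it. For $f\in\cM_\rho$ we consider three conditions, in which $f(\rho)$ is the limit from the left:
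\begin{itemize}
\item[(A)] $f(\rho)$ is finite, and $h[f]$ is analytic and positive on $(0,\rho]$.
\item[(B)] $f(\rho)$ is finite, $h[f]$ has a pole $x_1\in(0,\rho)$, and $h[f]$ is analytic and positive on $(x_1,\rho]$.
\item[(C)] $f(\rho)=+\infty$.
\end{itemize}

\begin{definition}
A real algebraic power series with finite radius of convergence $\rho$ is of \emph{type A} (respectively B, C) if it has no singularity other than $\rho$ on $|x|=\rho$, belongs to $\cM_\rho$, and satisfies \textup{(A)} (respectively \textup{(B)}, \textup{(C)}).
\end{definition}

The \emph{$M$-sections} of $f=\sum f_nx^n$ are the series $\sum_nf_{Mn+r}x^n$, $0\le r<M$.

\begin{theorem}\label{Th1}
A power series with nonnegative coefficients is connected catalytic if and only if, for some $M\ge1$, its nonzero $M$-sections are all of type A and have the same radius of convergence.
\end{theorem}

Theorem~2 of~\cite{BD} corresponds to condition (A) at the single point $x=\rho$. Our second result needs no connectivity.

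\begin{theorem}\label{Th2}
A power series with nonnegative coefficients is catalytic if and only if, for some $M\ge1$, each of its $M$-sections is a polynomial or is of type A, B or C.
\end{theorem}

If the series has only one dominant singularity, one can take $M=1$ in both theorems. Since $(1-x)^{-j/2}$ is of type C for $j\ge1$, singularity analysis~\cite{FS} now gives the exact list of exponents.

\begin{corollary}\label{Co1}
For every catalytic series there is an $M$ such that, in each residue class modulo $M$, either $f_n=0$ for all large $n$, or $f_n\sim c\,\gamma^nn^{-\alpha-1}$ with $c,\gamma>0$ and
\[
\alpha\in\{\tfrac12\}\cup\{-\tfrac j2:\ j\ge1\}.
\]
All these values of $\alpha$ occur.
\end{corollary}

The restriction to half-integers is closely related to a result of Etessami, Wojtczak and Yannakakis~\cite{EWY}: in the polynomial system of a quasi-birth-death process, no non-linear component depends on another one.

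A system~\eqref{eqsystem} cannot test whether the catalytic parameter is zero, so two systems cannot simply be concatenated. Nevertheless, Theorem~\ref{Th2} has the following consequence.

\begin{corollary}\label{Co2}
If $f_1$ and $f_2$ are catalytic, then so is $f_1f_2$, and so is $1/(1-f_1)$ provided that $f_1(0)=0$.
\end{corollary}

On the other hand, the conclusions of the two theorems of~\cite{BD} are not sufficient, even when taken together. Let $y=x(1+y^2)$ and $z=x^2(y^6+z^2)$. Then $z$ corresponds to a grammar and has square-root singularities at $\pm1/2$. If it were catalytic, it would lie in $\cM_{1/2}$ (Lemma~\ref{LeM}), and we would have $(1-2x^2\tilde z)^2=1-4x^4\tilde y^6$ with $\tilde z$ real. This is impossible, because $\tilde y\sim1/x$ as $x\to0$.

The systems that we construct have real coefficients. We do not know whether they can be chosen with integer coefficients whenever the series has integer coefficients.

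\subsection*{Plan of the proofs}
\begin{enumerate}
\item Section~\ref{secnec} proves that the conditions are necessary. The kernel method shows that the second branch has no real branch point. Positivity then keeps it above the first branch until it meets a pole.
\item Section~\ref{secA} treats series of type A and is the main part of the paper. We first find equations that are positive for each \emph{value} $x\in(0,\rho]$. A change of unknown turns them into equations with nonnegative \emph{coefficients}, from which we read off a catalytic system.
\item Section~\ref{secBC} reduces types B and C to type A by subtracting a rational function of the Catalan series.
\end{enumerate}

Besides singularity analysis and the Perron--Frobenius theorem, we use three classical results. A series is \emph{$\R_+$-rational} if it is obtained from polynomials with nonnegative coefficients by sums, products and the operation $a\mapsto1/(1-a)$, applied to series without constant term. The spectral radius is denoted by $\spr$.
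\begin{itemize}
\item \emph{Wielandt}~\cite{Wi}. Let $A$ be an irreducible nonnegative matrix with $\spr A\le1$. If $|B_{ij}|\le A_{ij}$ for all $i,j$ and $1$ is an eigenvalue of $B$, then $B$ is conjugate to $A$ by a unitary diagonal matrix.
\item \emph{P\'olya}~\cite{Po}. If a polynomial $p$ is positive on $[0,\infty)$, then for all large $k$ every coefficient of $(1+x)^kp(x)$, up to its degree, is positive.
\item \emph{Soittola}~\cite{So}, \cite[Chapter~8]{BR}. A rational series in one variable with nonnegative real coefficients and a unique pole of minimal modulus is $\R_+$-rational.
\end{itemize}

\section{The conditions are necessary}\label{secnec}

We say that a series $a$ \emph{dominates} a series $b$ if $a-cx^jb$ has nonnegative coefficients for some $c>0$ and $j\ge0$. The \emph{residue parts} of $f$ modulo $M$ are the series $\sum_{n\equiv r}f_nx^n$. The residue parts of a catalytic series are catalytic, as one sees by splitting every $F_i$ in the same way.

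Membership of $\cM_\rho$ and the conditions (A), (B), (C) are unaffected when we pass from $f(x)$ and $\rho$ to $x^rf(x^M)$ and $\rho^{1/M}$. So we may work with residue parts instead of sections. We may also replace $f(x)$ by $f(x^2)$, provided that we produce an even modulus.

\subsection{A matrix equation}

A monomial $qx^ru^a$ of $Q_{i,j,\ell}$ defines, for every $k\ge\ell$, an edge of weight $qx^{r+1}$ from $(j,k)$ to $(i,k-\ell+a)$. We call $i$ the \emph{state} and $k$ the \emph{level} of $(i,k)$. This infinite graph is the dependency graph. The series $f=[u^k]F_i$ counts the paths that end at the \emph{target} $(i,k)$, where a path starting at $(j,k')$ has the extra weight $[u^{k'}]P_j$. The finitely many vertices where this weight is nonzero are the \emph{sources}.

We make two modifications, both of which preserve strong connectivity. First, replace $x$ by $x^2$, and use new states to subdivide each edge into $2r+2$ edges of degree one in $x$. The first of them has displacement $-\ell$, the last has displacement $a$, and the others have displacement $0$. Now the paths are the walks in a finite graph with integer displacements, subject only to the level staying nonnegative.

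Second, call a vertex or an edge of the infinite graph \emph{useful} if it lies on a path from a source to the target. Choose $H$ larger than all absolute displacements, than the levels of the sources and the target, and than the useful levels of every state that has only finitely many of them. Write $k=Hk'+r$ with $0\le r<H$, and regard $(i,r)$ as the new state and $k'$ as the new level. Delete from the new finite graph all edges that are not useful at any level.

The displacements are now $-1,0,1$. Let $A_-,A_0,A_+$ be the corresponding nonnegative matrices, and let $E(x)$ be the matrix that counts the paths from level $0$ to level $0$. Cutting a path at its visits to level $0$ gives
\begin{equation}\label{eqE}
E=I+UE=I+EU,\qquad U=xA_0+x^2A_+EA_- .
\end{equation}
The entries of $E$ are catalytic, and $f$ is a combination of them with coefficients in $\R_+[x]$. Equation~\eqref{eqE} and the factorization~\eqref{eqfact} below are classical in the theory of quasi-birth-death processes~\cite{LR}. The analysis of the roots follows the pattern of the kernel method~\cite{BF,ABBG}.

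\subsection{The second branch}

\begin{lemma}\label{LeM}
A catalytic series $f$ is algebraic. If its radius of convergence is at least $\rho$, then $f\in\cM_\rho$.
\end{lemma}

\begin{proof}
Put $A(u)=A_-u^{-1}+A_0+A_+u$ and $G=xEA_-$. By~\eqref{eqE},
\begin{equation}\label{eqfact}
K(u):=u(I-xA(u))=(E^{-1}-uxA_+)(uI-G).
\end{equation}
Hence $W=\det(uI-G)$ is the monic factor of $\det K$ that collects the roots tending to $0$ with $x$. For small $x$, let $C_j$ be the sum of the residues of $u^jK(u)^{-1}$ at these roots. Then~\eqref{eqfact} gives $C_1=GC_0$, and $C_0=I+O(x)$. Since $W$ and $(\det K)/W$ are coprime, partial fractions show that the entries of $C_j$ are rational in $x$ and the coefficients of $W$. The same follows for $G$, for $E=(I-xA_0-xA_+G)^{-1}$, and for $f$. So $f$ is algebraic, and it remains to show that the coefficients of $W$ lie in $\cM_\rho$.

We have $W=\prod W_B$, where $B$ runs over the strongly connected components of the finite graph. The determinant $\det(I-xA_B(u))$ is a signed sum of products of cycle weights. If the cycles of $B$ do not have displacements of both signs, it is a polynomial in $u$ or in $1/u$, and $W_B$ is rational in $x$.

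Suppose that both signs occur. Let $\lambda(u)$ be the Perron root of $A_B(u)$ for $u>0$. The function $\log\lambda(e^\theta)$ is analytic and tends to $+\infty$ as $\theta\to\pm\infty$. Its first two derivatives are the drift and the asymptotic variance of the walk obtained by normalizing $A_B(e^\theta)$ to a Markov chain (see~\cite{Mi}). The variance is positive, because the cycles do not all have the same mean displacement. So $\lambda$ has a unique critical point $\tau$, which is a non-degenerate minimum. Put $\rho_B=1/\lambda(\tau)$.

We claim that $\rho_B\ge\rho$. The component $B$ contains an edge of displacement $1$; let $(i,r)$ be its endpoint. The old state $i$ is useful at a level $\ge H$, and therefore at arbitrarily high levels. Let $a_n$ be the total weight of the closed walks in $B$ from $(i,r)$ that have length $n$ and displacement $0$. Any sequence of such walks can be inserted into a path that visits $i$ at a sufficiently high level. Thus $f$ dominates $1/(1-a_nx^n)$, and $a_n\le\rho^{-n}$. On the other hand, $a_n\rho_B^n$ is the return probability of the walk normalized at $\tau$. Observed at its visits to $(i,r)$, this is a centred random walk on the integers, so it is recurrent. Hence $\sum a_n\rho_B^n=\infty$, which proves the claim.

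For $|x|<\rho_B$ the determinant has no root on $|u|=\tau$, so $W_B$ is analytic in this disc. This settles the case $\rho_B>\rho$. Let $\rho_B=\rho$. For $0<x<\rho$, the equation $x\lambda(u)=1$ has two positive solutions $u_-<\tau<u_+$. They are analytic in $x$, and they are the two branches of a square-root singularity at $\rho$. Thus $u_-\in\cM_\rho$.

Let $p$ be the greatest common divisor of the cycle displacements, so that the determinant is a function of $u^p$. By Wielandt's theorem, its roots on $|u|=\tau$ for $x=\rho$ are the points $\zeta\tau$ with $\zeta^p=1$. Near $(\rho,\tau)$ it is the product of $1-x\lambda(u)$ and a nonvanishing function. So these roots are double, and they split into $\zeta u_-$ and $\zeta u_+$. Consequently the coefficients of $W_B/(u^p-u_-^p)$ are analytic at $\rho$ as well as on $(0,\rho)$.
\end{proof}

\subsection{Positivity}

Let $Y=\Psi(x,Y)$ be a finite polynomial system with nonnegative coefficients such that $\Psi(0,Y)$ is constant. An example is $E=I+UE$. Let $f$ be a combination of the $Y_i$ with coefficients in $\R_+[x]$. We \emph{reduce} the system by deleting the unknowns that are zero, and then those on which $f$ does not depend. The series $f$ dominates all remaining unknowns.

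Put $J(x)=\Psi_Y(x,Y(x))$. A strongly connected component $C$ is \emph{cyclic} if its diagonal block $J_C$ is nonzero. Its \emph{period} is the greatest common divisor of the exponents of $x$ in the diagonal entries of the powers of $J_C$.

\begin{lemma}\label{LePos}
Suppose that the system is reduced and that $f$ has finite radius of convergence~$\rho$.
\begin{enumerate}
\item[(a)] Every singularity $x_0$ of $f$ with $|x_0|=\rho$ satisfies $(x_0/\rho)^p=1$, where $p$ is the period of some cyclic component.
\item[(b)] Suppose that all $Y_i$ lie in $\cM_\rho$ and that $f(\rho)<\infty$. Then there is $x_1\in[0,\rho)$ such that $h[Y_i]$ is analytic and positive on $(x_1,\rho]$ for every $Y_i$ of radius $\rho$, and either $x_1=0$ or $h[f]$ has a pole at $x_1$. In particular, $f$ satisfies \textup{(A)} or \textup{(B)}.
\end{enumerate}
\end{lemma}

\begin{proof}For a cyclic component $C$, let $l(x)>0$ be the normalized left Perron vector of $J_C(x)$. Differentiating the system gives
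\begin{equation}\label{eqder}
(1-\spr J_C(x))\;l\cdot Y_C'\ \ge\ l\cdot\partial_x\Psi_C\ >\ 0\qquad(0<x<\rho).
\end{equation}
So $\spr J_C(x)<1$. By irreducibility, $J_C(\rho)$ is finite, and its spectral radius is at most~$1$.

(a) Suppose that $x_0$ satisfies none of these equations. We show that all $Y_C$ are analytic at $x_0$, starting from the lowest components. Only cyclic components need an argument, and for them $I-J_C(x_0)$ is invertible by Wielandt's theorem. If $\Psi_C$ is affine in $Y_C$, we are done. Otherwise some entry of $J_C$ dominates the unknowns of $C$. Then $Y_C$ is continuous on $|x|\le\rho$, and the implicit function theorem applies.

(b) Write $h_i=h[Y_i]$. All $Y_i(\rho)$ are finite, so the $h_i$ are analytic at $\rho$. Call $i$ \emph{singular} if $Y_i$ has radius $\rho$. For all other indices, $h_i=0$. Let $C$ be a singular component that depends on no other singular component. By Pringsheim's theorem and the implicit function theorem, $\spr J_C(\rho)=1$. So $Y_C'(\rho)=\infty$ by~\eqref{eqder}. By domination, every singular $i$ satisfies $Y_i'(\rho)=\infty$, that is, $h_i(\rho)>0$.

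Let $(x_1,\rho]$ be the largest interval on which all these $h_i$ are analytic and positive, and suppose that $x_1>0$. The vector $\tilde Y$ solves the same system as $Y$, and $\tilde Y\ge Y$ on $(x_1,\rho)$. Subtracting the two systems gives
\[
h=\hat Jh,\qquad\text{where}\quad \hat J=\int_0^1\Psi_Y\bigl(x,Y+\theta(\tilde Y-Y)\bigr)\,d\theta\ \ge\ J(x_1).
\]
Hence, for some $c>0$, we have $h_i\ge ch_j$ on $(x_1,\rho)$ whenever $Y_i$ depends on $Y_j$, and $h[f]\ge ch_j$ for all $j$. If some $h_j$ has a pole at $x_1$, then so does $h[f]$.

Otherwise $h_i(x_1)=0$ for some singular $i$. Then $h_C(x_1)=0$ for some component $C$ as above, and $\hat J_C(x)\to J_C(x_1)$ as $x\to x_1$. But $h_C=\hat J_Ch_C$ and $h_C>0$ force $\spr\hat J_C(x)=1$ for $x>x_1$. This contradicts $\spr J_C(x_1)<1$.
\end{proof}

\subsection{Proof of necessity in Theorem~\ref{Th2}}\label{secnec2}

For each unknown $Y_i$ in a cyclic component of $E=I+UE$, choose an exponent $n_i\ge1$ that occurs in the $(i,i)$ entry of a power of $J$. Let $M$ be an even common multiple of the $n_i$.

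The residue parts $Y_{i,r}$ modulo $M$ satisfy a system of the same kind, whose Jacobian consists of the residue parts of the $J_{ij}$. By repeating the cycle of length $n_i$, we see that the period of each cyclic component of this system divides $M$. Reduce the system with respect to a residue part of $f$ that is not a polynomial. Being algebraic, this part has a finite radius $\rho$. The remaining unknowns are catalytic of radius $\ge\rho$, so they lie in $\cM_\rho$ by Lemma~\ref{LeM}. By Lemma~\ref{LePos}, the corresponding section is of type A, B or C.

Without the splitting, the same argument shows that $f$ itself is a polynomial or satisfies (A), (B) or (C). \qed

\subsection{Proof of necessity in Theorem~\ref{Th1}}

Let $f\ne0$ and let the infinite graph be strongly connected. Then no edge has been deleted, $U$ is irreducible, and $A_\pm\ne0$. The entries of $E$ dominate each other, so they have a common radius $\rho<\infty$.

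Fix $x_1\in(0,\rho)$. Let $E^*\ge E(x)$ be a real matrix that solves both equations~\eqref{eqE} at a point $x\in[x_1,\rho)$. Then $E^*\ge U(x_1)^aE^*U(x_1)^b$ for all $a,b$, and $E^*\ge x_1^2A_+E^*A_-E^*$. Therefore
\[
\min_{i,j}E^*_{ij}\ge c\max_{i,j}E^*_{ij}\ge c'\Bigl(\min_{i,j}E^*_{ij}\Bigr)^2
\]
with $c,c'>0$ depending only on $x_1$. So all such matrices $E^*$ are uniformly bounded.

Taking $E^*=E(x)$ shows that $E(\rho)$ is finite. Now apply Lemma~\ref{LePos}(b) to $\sum E_{ij}$. Taking $E^*=\tilde E(x)$ excludes a pole. Hence every $E_{ij}$ satisfies (A), and so does every nonzero combination of them over $\R_+[x]$.

Let $M$ be the period of the infinite graph, which is even. The exponents in each $E_{ij}$ lie in one class modulo $M$, so each residue part of $f$ is such a combination. Moreover, the diagonal entry of $J^a$ that belongs to $E_{ij}$ contains $(U^a)_{ii}$, so all periods divide $M$. Lemma~\ref{LePos}(a) completes the proof. \qed

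\section{Series of type A}\label{secA}

Let $f_1,\dots,f_m$ be series of type A with nonnegative coefficients and a common radius. After scaling $x$ we have $\rho=1$ and $t=\sqrt{1-x}$. We will construct one strongly connected system that yields each $f_i$ for a suitable choice of the polynomials $P_j$.

Put $\cR=\R[x,x^{-1}]$ and $\KK=\R(x,f_1,\dots,f_m)\subset\cM_1$, and let $\nu\ge2$ be the degree of $\KK$ over $\R(x)$. The elements of $\KK$ are Laurent series that are meromorphic on $\{|x|\le1,\ x\ne1\}$. Let $X$ be the Riemann surface of $\KK$, with its complex conjugation. The values $a(x)$ and $\tilde a(x)$ of $a\in\KK$ are taken on two sheets of $X$, which we call the \emph{main sheets}. They are unramified over $(0,1)$ and meet at a simple branch point over $1$.

Over $0$, the first main sheet ends at an unramified point $o$. The second ends at another point $\tilde o$, whose ramification index we denote by $e$. Near $0$, every $\tilde a$ is a real Laurent series in $s=x^{1/e}$. Finally, $\LL$ is the field of real convergent Laurent series in $x$, ordered by their sign for small $x>0$.

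\subsection{Equations that are positive on the interval}

We will use the Weierstrass approximation theorem in the following form. If $a$ is continuous on $(0,1]$ and agrees near $0$ with an element of $\LL$, then for all $k$ and $\eps>0$ there is $p\in\cR$ with $|a-p|\le\eps x^k$ on $(0,1]$.

\begin{lemma}\label{LeLG}
Consider finitely many strict affine inequalities in finitely many unknowns. Suppose that their coefficients are continuous functions of $x\in(0,1]$ with convergent Puiseux expansions at $0$. If the inequalities have a real solution for each $x\in(0,1]$, and a solution in $\LL$ for small $x$, then they have a solution in $\cR$ that is valid on all of $(0,1]$.
\end{lemma}

\begin{proof}
The conditions are open and convex. A partition of unity therefore gives a continuous solution that agrees near $0$ with the solution in $\LL$. For some $k$, it satisfies the inequalities with a margin of at least $cx^k$, and the coefficients are $O(x^{-k})$. Now approximate it with error $\eps x^{2k}$.
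\end{proof}

\begin{lemma}\label{Lev}
There is $v\in\KK$, integral over $\cR$ and with $\KK=\R(x,v)$, that has the following properties.
\begin{enumerate}
\item[(i)] $h[v]>0$ on $(0,1]$.
\item[(ii)] For $x\in(0,1]$, the values $v_j$ of $v$ on the $\nu-2$ other sheets satisfy $|v_j-v|>\tilde v-v$ and $v_j-v\notin[0,\infty)$.
\item[(iii)] As $x\to0$, we have $v=O(x)$ and $\tilde v=s^{-1}-1+O(s)$. On the sheets that end neither at $o$ nor at $\tilde o$, we have $v_j\sim-x^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_\nu$ be a basis of the integral closure of $\R[x]$ in $\KK$. A function that is holomorphic near a real fibre of $X$ and commutes with conjugation can be written uniquely as $\sum a_i(x)\omega_i$ with real analytic $a_i$. Choose $x_0>0$ small, so that in particular there is no branch point over $(0,2x_0]$. We define a function $\sum a_i\omega_i$ over $(0,1]$ in three pieces.

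Over $(0,x_0]$ we take $0$ near $o$, $s^{-1}-1$ near $\tilde o$, and $-x^{-2}$ elsewhere. This satisfies (ii), because $|\zeta/s-1|>1/s-1$ for every root of unity $\zeta\ne1$. Over $[2x_0,1]$ we take $-t$ and $t$ on the first and second main sheet, and $-4$ elsewhere.

Over $[x_0,2x_0]$ we may prescribe the values freely, subject to conjugation. We interpolate continuously, keeping (i) and (ii). This is possible because, after the normalization $v=0$, $\tilde v=1$, each other real sheet ranges over $(-\infty,-1)$, and one sheet of each conjugate pair ranges over the connected set $\{|z|>1\}\setminus[0,\infty)$.

Now approximate the $a_i$ by elements of $\cR$ with error $\eps x$. This changes all values, and also $h[v]=\sum a_ih[\omega_i]$, by $O(\eps x)$. So (i)--(iii) hold for small $\eps$. Adding a generic small multiple of $x\omega$, where $\omega$ is an integral primitive element, makes $v$ primitive.
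\end{proof}

Let $\Pi\in\cR[T]$ be the monic minimal polynomial of $v$. For $S\in\cR[T]$ write $S^{[k]}=\partial_T^kS/k!$. We call $S$ \emph{positive at $v$} if $\deg S\ge2$ and
\[
S^{[k]}(x,v(x))>0\qquad(0<x\le1,\ \ 1\le k\le\deg S).
\]

\begin{lemma}\label{LeP}
If $a\in\cR[v]$ and $h[a]>0$ on $(0,1]$, then $a=S(x,v)$ for some $S$ that is positive at $v$.
\end{lemma}

\begin{proof}
Write $a=S_0(x,v)$ with $\deg S_0<\nu$. We look for $S=S_0+R\Pi$ of a large degree $N$. With the notation $S^\flat(z)=(S(x,v+z)-S(x,v))/z$, we need all $N$ coefficients of
\[
S^\flat(z)=S_0^\flat(z)+R(x,v+z)\,\Pi^\flat(z)
\]
to be positive. These are affine inequalities for the coefficients of $R$. The polynomial $\Pi^\flat$ is monic, and its roots are $z_1=\tilde v-v$ and the $v_j-v$. Moreover, $S_0^\flat(z_1)=h[a]/h[v]>0$.

We work either over $\R$, at a fixed $x\in(0,1]$, or over $\LL$. Call a polynomial \emph{full} if its coefficients are nonnegative and those of $1,z,\dots,z^{\nu-2}$ are positive. It suffices to find a full polynomial congruent to $S_0^\flat$ modulo $\Pi^\flat$. Indeed, for every large $N$ we can then add $\eps(z^{\nu-1}+\dots+z^{N-1})$, with $\eps$ a small positive element of the field, and subtract its remainder modulo $\Pi^\flat$. This solves the inequalities. A solution stays valid for nearby $x$, so by compactness one $N$ works everywhere, and Lemma~\ref{LeLG} applies.

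Factor $\Pi^\flat=\Pi_1\Pi_2$. Over $\R$ we take $\Pi_1=z-z_1$. Over $\LL$ we take the minimal polynomial of $z_1$, which has degree $e$.

\emph{Step 1: there is a full polynomial $G_1\equiv S_0^\flat$ modulo $\Pi_1$.} After subtracting a small multiple of $1+z+\dots+z^{\nu-2}$, we have to write a positive element $b$ as a polynomial in $z_1$ with nonnegative coefficients. Over $\R$ a constant will do. Over $\LL$ we have $b=b_0s^j+b_1s^{j+1}+\cdots$ with $b_0>0$, and by (iii)
\[
x^iz_1^k=s^{ei-k}\bigl(1-ks+O(s^2)\bigr).
\]
Choose $i$ and a large $k$ with $ei-k=j$. Then $b-b_0x^iz_1^k=(b_1+kb_0)s^{j+1}+\cdots$ is again positive. After $e$ such subtractions we have used $e$ monomials $x^iz_1^k$, of orders $j,\dots,j+e-1$ in $s$, with positive constant coefficients. The remainder has order $j+e$. It is therefore a combination of the same monomials with coefficients in $\LL$ that are $O(x)$, and the total coefficients are positive.

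\emph{Step 2: the other sheets.} We may assume that $\Pi_2\ne1$. Then $\Pi_2$ has a multiple $\Pi_3$ whose coefficients are all positive. Over $\R$ this follows from (ii) and P\'olya's theorem. Over $\LL$ we can take $\Pi_3=\Pi_2$, by (iii).

Let $H_j$ be the remainder of $z^{-j}(S_0^\flat-G_1)$ modulo $\Pi_2$. Let $\sigma_j$ be the largest absolute value of its coefficients, divided by the smallest coefficient of $\Pi_3$. Then $G_2=z^j(H_j+\sigma_j\Pi_3)$ has nonnegative coefficients, and $G_1+G_2\equiv S_0^\flat$ modulo $\Pi_2$.

As $j\to\infty$, the remainder of $G_2$ modulo $\Pi_1$ tends to zero. Over $\R$ this holds because all roots of $\Pi_2$ have modulus larger than $z_1$. Over $\LL$ it holds $x$-adically: the remainder is $O(x^{2j-j/e-c})$ with $c$ independent of $j$. By the Chinese remainder theorem, the remainder $G_3$ of $S_0^\flat-G_1-G_2$ modulo $\Pi^\flat$ also tends to zero. Its degree is at most $\nu-2$, so $G_1+G_2+G_3$ is full for large $j$.
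\end{proof}

To obtain strong connectivity later on, we add one more series to our list, namely
\begin{equation}\label{eqf0}
f_0=cx^{-k}v+p-(f_1+\dots+f_m).
\end{equation}
Here $c$ and $k$ are so large that $h[f_0]>0$ on $(0,1]$. The element $p\in\cR$ removes the terms with negative exponents and the finitely many negative coefficients. Then $f_0$ is also of type A and has nonnegative coefficients.

\begin{lemma}\label{LeEq}
There are $\Phi,D,N_0,\dots,N_m\in\cR[T]$ with
\[
\Phi(x,v)=0,\qquad D(x,v)f_i=N_i(x,v),\qquad D(x,v)>0\ \text{ on }(0,1],
\]
such that $\Phi+T$, $-D$ and all $N_i$ are positive at $v$. Moreover, $-\Phi^{[1]}(x,v)$ is positive on $(0,1)$ and is asymptotic to $ct$ as $x\to1$, for some $c>0$.
\end{lemma}

\begin{proof}
Lemma~\ref{LeP} with $a=v$ gives $\Phi$. From $\Phi(x,v)=\Phi(x,\tilde v)=0$ we get
\[
-\Phi^{[1]}(x,v)=\sum_{k\ge2}\Phi^{[k]}(x,v)\,(2h[v]t)^{k-1},
\]
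which proves the last assertion.

By (i) and (ii), the points $(x,v(x))$ and $(x,\tilde v(x))$ with $0<x\le1$ are smooth points of the curve $\Pi=0$. The $f_i$ are finite there, by (A), so they belong to the local rings. Thus the ideal $\{a\in\cR[v]:af_i\in\cR[v]\text{ for all }i\}$ has no common zero among these points. The sum $a_0$ of the squares of finitely many generators vanishes at none of them.

We look for $a=a_0\sum_{j<\nu}r_jv^j$, with $r_j\in\cR$, such that
\[
a>0,\qquad h[-a]>0,\qquad h[af_i]>0\quad(0\le i\le m)
\]
on $(0,1]$. These inequalities are linear in the $r_j$. They hold for $a^*=1-\eps x^kv$ if $k$ is large and $\eps$ is small. Expanding $a^*/a_0\in\KK$ in powers of $v$ gives a solution in $\LL$. At a point $x\in(0,1]$ we have $h[v](x)\ne0$. So we can choose real numbers $r_0,r_1$ such that $r_0+r_1v$ has the same values $g(x),h(x)$ as $a^*/a_0$, and this gives a solution at $x$. Hence $a$ exists by Lemma~\ref{LeLG}. Now apply Lemma~\ref{LeP} to $-a$ and to the $af_i$.
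\end{proof}

\subsection{Equations with nonnegative coefficients}

We call a power series \emph{positive} if its coefficients are nonnegative and only finitely many of them vanish. We call it \emph{polar} if it is rational, has nonnegative coefficients, and its only dominant singularity is a simple pole. Polar series are $\R_+$-rational by Soittola's theorem.

\begin{lemma}\label{LeShift}
There are polynomials $\mu$ and $\pi$ such that $w=(v-\pi)/\mu$ is a nonzero power series divisible by $x^2$, and
\begin{equation}\label{eqw}
w=\sum_{k\ne1}\phi_kw^k,\qquad f_i=\sum_{k\ge0}\alpha_{i,k}w^k+f_i\sum_{k\ge0}\beta_kw^k\quad(0\le i\le m).
\end{equation}
Here the sums are finite and all nonzero coefficients are polar. Moreover, $\phi_0,\phi_2,\beta_1\ne0$, all $\phi_k$ are divisible by $x^2$, and $\beta_0(0)=0$.
\end{lemma}

\begin{proof}
For a polynomial $\mu$ and a function $\pi(x)$, we define
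\[
\chi=-\frac{\mu}{\Phi^{[1]}},\qquad
\phi_k=-\frac{\mu^{k-1}\Phi^{[k]}}{\Phi^{[1]}}\ \ (k\ne1),\qquad
a_{i,k}=\frac{\mu^kN_i^{[k]}}{D},\qquad
b_k=-\frac{\mu^kD^{[k]}}{D}\ \ (k\ge1).
\]
Everything is evaluated at $(x,\pi)$, and $k$ runs up to the respective degree. Let $\phi(Z)$, $a_i(Z)$ and $b(Z)$ be the polynomials with these coefficients. By Taylor's formula, $w=(v-\pi)/\mu$ satisfies
\begin{equation}\label{eqw0}
w=\phi(w),\qquad f_i=a_i(w)+b(w)f_i .
\end{equation}
If we replace $\pi$ by $\pi+\mu\sigma$, the new values of $\chi$, $\phi_0$, $\phi_k$ ($k\ge2$), $a_{i,k}$ and $b_k$ are, in this order,
\begin{equation}\label{eqshift}
\frac{\chi}{1-\phi^{[1]}(\sigma)},\quad
\frac{\phi(\sigma)-\sigma}{1-\phi^{[1]}(\sigma)},\quad
\frac{\phi^{[k]}(\sigma)}{1-\phi^{[1]}(\sigma)},\quad
\frac{a_i^{[k]}(\sigma)}{1-b(\sigma)},\quad
\frac{b^{[k]}(\sigma)}{1-b(\sigma)} .
\end{equation}
We start with $\pi=v$, choose $\mu$, and then move $\pi$ three times.

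\emph{Step 1: the choice of $\mu$.} For $\pi=v$ we have $\phi_0=0$ and $a_{i,0}=f_i$, which is a positive series. Every other function in the list has the form $\mu^jr$ with $j\ge1$, where $r\in\KK$ is finite and positive on $(0,1)$.

For $\chi$ and $\phi_k$ we have $r\sim c/t$ with $c>0$. For $a_{i,k}$ and $b_k$ we have $r=r(1)-ct+\cdots$ with $r(1)>0$ and $c>0$. Indeed, $h[v](1)>0$, and the $T$-derivatives of $N_i^{[k]}/D$ and $-D^{[k]}/D$ are positive at $(1,v(1))$ because $D^{[1]}<0$ there.

Choose a polynomial $\mu_0$ that is positive on $(0,\infty)$ and has all its zeros in $|x|\le1$, such that every $\mu_0r$ is analytic on $\{|x|\le1,\ x\ne1\}$ and divisible by $x^2$. By singularity analysis, the coefficients of $\mu_0^jr$ are eventually positive. Divide this series by its lowest power of $x$. From some point on, its partial sums increase. At each $x\ge0$ they tend to a positive limit or to $+\infty$. By compactness, every sufficiently long partial sum is positive on $[0,\infty)$. P\'olya's theorem now shows that, for $\mu=(1+x)^k\mu_0$ with $k$ large, all the series $\mu^jr$ are positive. We fix this $\mu$.

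\emph{Step 2: making $\phi_0$ positive.} Choose $n_0\ge2$ such that all the positive series of Step~1 have positive coefficients from the index $n_0$ on. For small $\kappa\ge0$, we define $\pi_\kappa=v+\mu\sigma$ by
\begin{equation}\label{eqkappa}
\Phi(x,\pi_\kappa)=\kappa x^{n_0}\mu^2,\qquad\text{or equivalently}\qquad \phi(\sigma)-\sigma=\kappa x^{n_0}\chi ,
\end{equation}
with $\phi$ and $\chi$ from Step~1. Near every point $x\ne1$ of the closed unit disc, the implicit function theorem applies to the second form. It gives a solution $\sigma=O(\kappa x^{n_0})$ that is analytic in $(x,\kappa)$.

Near $x=1$ we use the first form. At $(1,v(1))$ we have $\Phi=\Phi^{[1]}=0$, $\Phi^{[2]}>0$ and $\Phi_x=\Phi^{[2]}h[v]^2>0$. By the Weierstrass preparation theorem, $\pi_\kappa$ is an analytic function of $\kappa$ and $t_\kappa=\sqrt{1-x/\rho_\kappa}$. Here $\rho_\kappa$ is analytic, $\rho_0=1$, and $\rho_\kappa>1$ for $\kappa>0$. Furthermore, $\Phi^{[1]}(x,\pi_\kappa)$ is the product of $t_\kappa$ and a nonvanishing function. The local solutions agree on overlaps, where they continue the same simple root.

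It follows that the new functions $\chi$, $\phi_k$ ($k\ge2$), $a_{i,k}$ and $b_k$ are analytic in a fixed disc $|x|<1+\eps$, slit along $[\rho_\kappa,\infty)$. Their expansions in $t_\kappa$ have the same shape as for $\kappa=0$ and depend analytically on $\kappa$. Singularity analysis is uniform in this situation \cite[Lemma~IX.2]{FS}. So there is an $n_1$, independent of the small parameter $\kappa$, such that all their coefficients of index $\ge n_1$ are positive. The coefficients of index $<n_0$ are unchanged, by~\eqref{eqshift}. Those in between stay positive by continuity.

Thus, for a small $\kappa>0$ that we now fix, all these series are positive. So is the new $\phi_0$, which equals $\kappa x^{n_0}\chi$ by~\eqref{eqkappa}. At $\rho_\kappa$ the $\phi_k$ are infinite, while the $a_{i,k}$ and $b_k$ are finite.

\emph{Step 3: creating a pole.} Apply~\eqref{eqshift} to the functions of Step~2 with $\sigma=\eps x^j$, where $0<\eps<[x^j]\phi_0$ and $\eps$ is so small that $b(\sigma)<1$ at $\rho_\kappa$. The series $\phi^{[1]}(\sigma)$ is positive, vanishes at $0$ and is infinite at $\rho_\kappa$. Hence there are $R<R'<\rho_\kappa$ such that the only zero of $1-\phi^{[1]}(\sigma)$ in $|x|\le R'$ is a simple zero at $R>0$.

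All the new series have nonnegative coefficients, and the new $a_{i,k}$ and $b_k$ are analytic for $|x|\le R'$. Therefore each of the series
\begin{equation}\label{eqlist}
\phi_l,\qquad a_{i,k}\phi_l,\qquad b_k\phi_l\quad(k\ge1),\qquad a_{i,0}+a_{i,1}\phi_0
\end{equation}
has nonnegative coefficients and has the form $A(x)/(1-\phi^{[1]}(\sigma))$, where $A$ is analytic for $|x|\le R'$ and $A(R)>0$.

\emph{Step 4: making $\pi$ a polynomial.} The current $\pi$ is analytic for $|x|<\rho_\kappa$, and this disc contains the zeros of $\mu$. So $\pi=p+\mu r$, with a real polynomial $p$ and a function $r$ that is analytic in the disc. Replace $r$ by its Taylor polynomial of degree $N$. This adds to the $\sigma$ of Step~3 a term that is divisible by $x^N$ and tends to zero uniformly on $|x|\le R'$ as $N\to\infty$.

The series~\eqref{eqlist} are now rational. By Rouch\'e's theorem, their only singularity in $|x|\le R'$ is a common simple pole, which tends to $R$, and the residues converge as well. By Cauchy's formula, their coefficients are positive from some index on, and this index does not depend on the large number $N$. The coefficients of index $<N$ are unchanged. So all the series~\eqref{eqlist} are polar for large $N$.

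Finally, in the second equation of~\eqref{eqw0}, replace each $w^k$ with $k\ge1$ by $w^{k-1}\phi(w)$. This gives~\eqref{eqw}, with coefficients that are sums of the series~\eqref{eqlist}. In particular, $\beta_0=b_1\phi_0$ and $\beta_1=b_2\phi_0\ne0$. The $\phi_k$ and all the shifts $\sigma$ have been divisible by $x^2$ throughout, hence so is $w$. We have $w\ne0$ because $v$ is not rational.
\end{proof}

\subsection{From rational series to catalytic systems}\label{secauto}

Consider a finite directed graph with a distinguished vertex $0$ that has no outgoing edge. Let each edge carry a weight $cx$ or $cxu$ with $c>0$. Denote by $\Theta_j(x,xu)$ the total weight of the paths from $j$ to $0$, so that $\Theta_0=1$. By the Kleene--Sch\"utzenberger theorem~\cite[Chapter~1]{BR}, any finitely many $\R_+$-rational series in two variables are nonnegative linear combinations of the $\Theta_j$ of one such graph.

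For $P_j\in\R_+[x]$ and $q,p_j\in\R_+[x,u]$, the system
\begin{equation}\label{eqbuild}
F_j=P_j+\sum_{j'\to j}\operatorname{weight}(j'\to j)\,F_{j'}+xp_j\,\Delta F_0+\delta_{j,0}\,xq\,F_0
\end{equation}
is of the form~\eqref{eqsystem}. Multiply the equation for $F_j$ by $\Theta_j$ and sum over $j$. The $F_j$ with $j\ne0$ cancel, and we are left with
\[
(1-xq)F_0=\sum_jP_j\Theta_j+x\sum_jp_j\Theta_j\,\Delta F_0 .
\]
Suppose that a power series $u=y(x)$ solves $(1-xq)u=x\sum_jp_j\Theta_j$. Substituting it gives
\begin{equation}\label{eqsol}
F_0(x,0)=\frac{\sum_jP_j(x)\,\Theta_j(x,xy)}{1-xq(x,y)} .
\end{equation}

\subsection{Proof of sufficiency in Theorem~\ref{Th1}}

Let $\cS$ be the set of series $\Theta(x,w)$, where $\Theta$ is $\R_+$-rational. By~\eqref{eqw}, all $f_i$ lie in $\cS$. By~\eqref{eqf0}, we have $\sum_if_i=r_0+r_1w$ with $r_0,r_1\in\cR$.

Put $\theta=\eps x^N$. If $N$ is large and $\eps$ is then small, the series
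\[
\beta_1-\theta,\qquad\phi_0^*=(1-\theta r_1)\phi_0-\theta r_0,\qquad\phi_2^*=(1-\theta r_1)\phi_2-\theta,\qquad\phi_k^*=(1-\theta r_1)\phi_k\ \ (k\ge3)
\]
are still polar, and the $\phi_k^*$ are divisible by $x^2$. The second equation of~\eqref{eqw} now shows that $g_i=(1-\theta w)f_i$ lies in $\cS$. Inserting the first equation into $w=(1-\theta r_1)w-\theta r_0+\theta\sum_if_i$, we find
\begin{equation}\label{eqfinal}
(1-\theta w)w=\theta\sum_ig_i+\theta^2w\sum_if_i+\sum_{k\ne1}\phi_k^*w^k=\theta\sum_ig_i+x^2g,\qquad\text{with } g\in\cS .
\end{equation}

Choose a graph as in Section~\ref{secauto} such that $g_i=\sum_j\gamma_{ij}\Theta_j(x,w)$ and $g=\sum_j\gamma_j\Theta_j(x,w)$, with constants $\gamma_{ij},\gamma_j\ge0$. In~\eqref{eqbuild} we take
\[
q=\theta u,\qquad p_j=\gamma_j+\theta x^{-2}\sum_i\gamma_{ij} .
\]
By~\eqref{eqfinal}, formula~\eqref{eqsol} applies with $y=w/x$. So the choice $P_j=\gamma_{ij}$ gives $F_0(x,0)=g_i/(1-\theta w)=f_i$.

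It remains to arrange strong connectivity. Call a vertex $j$ \emph{initial} if $p_j\ne0$. This includes every vertex with $P_j\ne0$. We may delete the vertices that lie on no path from an initial vertex to $0$. Let $e_j$ be the least $u$-degree of a path from an initial vertex to $j$. Then $e_j=0$ for initial $j$. Also $e_0=0$, since otherwise the right-hand side of~\eqref{eqfinal} would be divisible by $x^2w$, which forces $w=0$.

Hence the series $u^{-e_j}F_j$ satisfy a system of the form~\eqref{eqsystem}. The only change is that the $u$-degree $a$ of an edge $j'\to j$ becomes $a+e_{j'}-e_j\ge0$. In the infinite graph of this system, $(0,k)$ leads to $(0,k+1)$ through the term $xqF_0$. Next, $(0,k+1)$ leads to every $(j,k)$, including $(0,k)$, through $\Delta F_0$ and a path of least degree. Finally, every $(j,k)$ leads to some $(0,k')$. So the system is strongly connected.

Now let $f$ be as in Theorem~\ref{Th1}. Then $f(x)=\sum_{i\ge1}x^{n_i}f_i(x^M/\rho)$ for some integers $n_i\ge0$ and series $f_i$ as above. Replace $x$ by $x^M/\rho$ in our system and take $P_j=\sum_{i\ge1}\gamma_{ij}x^{n_i}$. By linearity, $F_0(x,0)=f$. \qed

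\section{Series of types B and C}\label{secBC}

\subsection{Removing the poles}

Again let $\rho=1$, and put $c(x)=1-\sqrt{1-x}$.

\begin{lemma}\label{LeBC}
If $f$ is of type B or C, then there is an $\R_+$-rational series $r$ such that $f-r(c(x))$ is of type A.
\end{lemma}

\begin{proof}
Since $x=2c-c^2$, there is a meromorphic function $\varphi$ on $(0,2)$ with $f=\varphi(1-t)$ and $\tilde f=\varphi(1+t)$. It is algebraic, so it has finitely many poles. In both cases (B) and (C), it has a smallest pole $c_*\ge1$, and it tends to $+\infty$ as we approach $c_*$ from the left.

Let $\sum_nr_nz^n$ be the sum of the polar parts of $\varphi(z)$, minus $(2-z)^{-k}$. We take $k$ so large that the difference between $\varphi$ and this rational function tends to $+\infty$ as $z\to2$. The rational function has the unique dominant pole $c_*$, and $r_n\ge\eps c_*^{-n}$ for $n\ge n_0$. So for $N\ge n_0$, the rational function $r(z)=\sum_{n\ge N}r_nz^n$ is $\R_+$-rational.

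Put $h_N=h[f-r(c)]$. It is analytic on $(0,1]$, and $h_{n_0}$ is positive near $0$. Moreover,
\[
h_{N+1}-h_N=r_N\,\frac{(1+t)^N-(1-t)^N}{2t}\ \ge\ r_N(1+t)^{N-1}.
\]
Thus $h_N$ increases with $N$. Where $1+t<c_*$, it tends to $h[f]$, which is positive there by (B). Where $1+t\ge c_*$, it tends to $+\infty$. By compactness, $h_N>0$ on $(0,1]$ for large $N$.

Finally, $f-r(c)$ is finite at $x=1$. It has no other singularity in the closed unit disc, because $|c(x)|<1$ there for $x\ne1$.
\end{proof}

\subsection{Proof of sufficiency in Theorem~\ref{Th2}}

We have $c=x/2+xy$, where $y=\frac x2(\frac12+y)^2$. So the series $r(c)$ of Lemma~\ref{LeBC} is an $\R_+$-rational series in $x$ and $xy$. It is therefore obtained from~\eqref{eqsol} with $q=0$, $p_0=\frac12(\frac12+u)^2$, and $p_j=0$ for $j\ne0$.

Consider the class of all series $F_i(x,0)$ arising from systems~\eqref{eqsystem}. It contains $\R_+[x]$. It is closed under multiplication by $x$ and under the substitution $x\mapsto x^M/\rho$. It is closed under sums, since we can introduce a new unknown whose equation is the sum of two equations. It is also closed under deleting all terms of degree less than $N$. Indeed, if we do this to every $F_j$, the remaining series satisfy~\eqref{eqsystem} with new nonnegative polynomials $P_j$.

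Consequently, a series with nonnegative coefficients belongs to the class as soon as it differs from a member by a polynomial. A series of type A has only finitely many negative coefficients. By Section~\ref{secA} and Lemma~\ref{LeBC}, the class therefore contains every series of type A, B or C with nonnegative coefficients. Putting the sections together completes the proof. \qed

\subsection{Proof of Corollary~\ref{Co2}}

Take the systems $E=I+UE$ for $f_1(x^2)$ and $f_2(x^2)$, and add the equation $Z=x^2f_1(x^2)f_2(x^2)$ or $Z=1+f_1(x^2)Z$. In the second case, substitute $I+UE$ for $E$ once, so that the right-hand side is constant at $x=0$.

Split the system into residue parts as in Section~\ref{secnec2}, and reduce it with respect to a part of $Z$ of radius $\rho<\infty$. The remaining parts of the matrices $E$ are catalytic of radius $\ge\rho$. The remaining parts of $Z$ are rational functions of them and of $x$. So all unknowns lie in $\cM_\rho$. By Lemma~\ref{LePos}, the sections of $Z$ are polynomials or of type A, B or C. The same then holds for $f_1f_2$ and for $1/(1-f_1)$, and Theorem~\ref{Th2} applies. \qed

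\end{document}
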